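\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bT}{\mathbf T}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\trop}{trop}

\title{\textbf{\large Generalized Minors on Loop Groups of Type A and\\
a Closed Formula for the Rigged Configuration Bijection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

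\begin{abstract}
Let $B$ be a tensor product of arbitrary Kirillov--Reshetikhin crystals of type
${\rm A}^{(1)}_{n-1}$, and let $\Phi$ be the Kirillov--Schilling--Shimozono
bijection from $B$ to rigged configurations. We attach to each element of $B$ a
matrix in the loop group over $\bbR((q))$ and show that $\Phi$ can be read off
from its generalized minors. The parts of the $a$-th rigged partition are the
valuations of the zeros of a principal minor. The riggings are the Smith
exponents of Hankel matrices formed from a ratio of two minors. For one-row
crystals, the first statement proves the conjecture of Lam, Pylyavskyy and
Sakamoto on cylindric loop Schur functions, which they established for $a=1$. We
also express the cocharge through resultants of minors.
\end{abstract}

\section{Introduction}

In \cite{KKR}, Kerov, Kirillov and Reshetikhin introduced rigged configurations
as labels for the solutions of the Bethe equations.

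Let $B=B^{k_1,s_1}\otimes\cdots\otimes B^{k_m,s_m}$ be a tensor product of
Kirillov--Reshetikhin crystals of type ${\rm A}^{(1)}_{n-1}$. A bijection $\Phi$
from the highest weight elements of $B$ to rigged configurations was constructed
in \cite{KSS} and extended to all of $B$ in \cite{DS}. The image of an element
consists of partitions $\nu^{(1)},\dots,\nu^{(n-1)}$, with an integer called the
rigging attached to each part. These are the action and angle variables of the
box-ball systems \cite{KOSTY}. The map $\Phi$ is defined by an algorithm which
treats one box at a time, and one would like to replace it by a formula.

In \cite{KSY}, a formula for the inverse map was found when all $k_j$ equal $1$.
In \cite{Sa1}, $\Phi$ was described by energy functions, which are computed by
successive combinatorial $R$-matrices. When all $k_j$ equal $1$, Lam, Pylyavskyy
and Sakamoto \cite{LPS} conjectured the closed formula
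\begin{equation}\label{intro1}
\nu^{(a)}_j=\trop s_{\lambda(a,j-1)}-\trop s_{\lambda(a,j)},
\end{equation}
where the $s_{\lambda(a,j)}$ are certain cylindric loop Schur functions (see
Sect.~\ref{sec:rows}). They proved it for $a=1$. As far as we know, it has
remained open for $a\geq2$. A conjecture on the riggings in the same setting was
made in \cite{Scr}.

In this article, we prove \eqref{intro1} for all $a$. More generally, we obtain
a formula for the whole of $\Phi$, riggings included, for arbitrary $k_j$ and
$s_j$. Like Kanakubo and Nakashima \cite{KaN}, we relate minors to crystals. They
evaluate generalized minors on a product of cycles
$x_{-1}(Y_1)\cdots x_{-r}(Y_r)$, each of which acts in type A by
$v_j\mapsto (Y_{j-1}/Y_j)v_j+v_{j+1}$. They expand the minors as sums over
non-intersecting paths, and match the result with a crystal by following the
Kashiwara operators. Our one-row matrices resemble these cycles, but have $v_{n+1}=zv_1$. The minors
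become polynomials in $z$, and we follow the action of the Kashiwara operators on
their zeros.

For example, let $n=2$ and take $2\otimes2\otimes1\otimes2\in(B^{1,1})^{\otimes4}$.
Replace the letters $1$ and $2$ by the matrices
$\left(\begin{smallmatrix}q&z\\1&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&z\\1&q\end{smallmatrix}\right)$, and multiply them from
right to left. The bottom row $(R,Q)$ of the product satisfies
\begin{equation}\label{intro2}
\frac RQ=\frac{(1+3q)z+3q+q^2}{z^2+3q(1+q)z+q^3}
=\frac{\rho_1}{1+z/w_1}+\frac{\rho_2}{1+z/w_2},
\end{equation}
where the leading terms as $q\to0$ are
\[
(w_1,\rho_1)\sim(\tfrac13q^2,\ 3q^{-2}),\qquad
(w_2,\rho_2)\sim(3q,\ \tfrac{32}{27}q^0).
\]
On the other hand, $\Phi$ sends this element to the partition $(2,1)$ with
riggings $-2$ and $0$. These four numbers are the exponents of $q$ above.
Theorem~\ref{thm1} says that the same happens in general, except that equal parts
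have to be treated together, by means of a Smith normal form. Our formula for the
riggings has a different form from the one proposed in \cite{Scr}, and we make no
claim about the latter.

Several ingredients come from other work. The one-row matrices are the whirls of
\cite{LP1}, where their minors are related to cylindric paths. The matrices for
general rectangles and their cyclic symmetry are due to Frieden \cite{Fr1,Fr2}.
Lemma~\ref{lem:crystal} is the geometric crystal action of \cite{BK,NY}. We prove
what we need of these in our conventions. The use of the zeros of a principal
minor and the values of a neighbouring minor as coordinates is Sklyanin's
separation of variables \cite{Sk}, in the form of \cite{GKLO}. For $n=2$, soliton
lengths were related to the discrete Toda equation in \cite{TNS}.

The article is arranged as follows. Sect.~2 fixes the notation for minors, and
Sect.~3 recalls crystals and rigged configurations. In Sect.~4 we attach matrices
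to tableaux and prove their factorization properties. Sect.~5 deals with Hankel
matrices. The main result, Theorem~\ref{thm1}, is stated in Sect.~6. In Sect.~7 we
expand the minors over paths and deduce \eqref{intro1}. The main result is proved
in the last section.

\section{Fundamental representations}

Fix $n\geq2$. We write $[i,j]=\{i,i+1,\dots,j\}$ and $x_+=\max(x,0)$. Let
$\bbK=\bbR((q))$ and $\cO=\bbR[[q]]$, and let $\val$ be the $q$-adic valuation. An
element of $\bbK$ is \emph{positive} if its lowest coefficient is positive. The
order and the valuation extend to the real closure of $\bbK$. We often use that
$\val(x+y)=\min(\val x,\val y)$ for $x,y\geq0$.

\subsection{The vector representation}

Let $V=\bbK[z^{\pm1}]^n$ with basis $v_1,\dots,v_n$. Define $v_j$ for all
$j\in\bbZ$ by $v_{j+n}=zv_j$. An $n\times n$ matrix $g=g(z)$ determines a periodic
matrix $\widehat g=(\widehat g_{ij})_{i,j\in\bbZ}$ over $\bbK$ by
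$gv_j=\sum_i\widehat g_{ij}v_i$. Let $\sigma$ be the shift $v_j\mapsto v_{j+1}$.

For $j\in\bbZ/n\bbZ$, let $y_j(c)$ send $v_i$ to $v_i+cv_{i+1}$ if $i\equiv j$, and
fix the other $v_i$. For $a\in[1,n-1]$ put $x_a(u)=1+uE_{a,a+1}$.

\begin{defn}
Let $\cY$ be the monoid generated by the $y_j(c)$ with $c\in\bbK_{>0}$ and the
diagonal matrices with entries in $\bbK_{>0}$. Let $\cY_0$ be the submonoid
obtained by requiring that $c\in\cO$ and that the diagonal entries be units of
$\cO$.
\end{defn}

Both monoids are stable under conjugation by $\sigma$. The matrix $x_a(u)$ commutes
with $y_j(c)$ for $j\neq a$. Also,
$y_a(c)x_a(u)=x_a(\frac{u}{1+cu})\,h\,y_a(\frac{c}{1+cu})$, where $h$ is diagonal
with entries $1$ and $(1+cu)^{\pm1}$. Hence for $y\in\cY_0$ and $u\in\cO_{>0}$ we
can write
\begin{equation}\label{eq:yx}
y\,x_a(u)=x_a(u')\,y'\qquad(y'\in\cY_0,\ u'\in\cO_{>0}).
\end{equation}

\subsection{Generalized minors}

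Let $\Delta_{I,J}(g)$ be the minor with rows $I$ and columns $J$. We put
\[
I_a=[a+1,n],\qquad I'_a=\{a\}\cup[a+2,n],\qquad \zeta_a=(-1)^{n-a-1}z .
\]
The set $I_a$ labels the lowest weight vector $v_{a+1}\wedge\cdots\wedge v_n$ of the
fundamental representation $\wedge^{n-a}V$, and $I'_a$ labels its image under the
$a$-th simple reflection. Moving $v_{n+1}=zv_1$ to the front of a wedge of length
$n-a$ produces the factor $\zeta_a$. Therefore
\begin{equation}\label{eq:pos}
\Delta_{I,J}(y)\in\bbK_{\geq0}[\zeta_a]\qquad(y\in\cY,\ |I|=|J|=n-a),
\end{equation}
since this holds for the generators of $\cY$.

\section{Crystals and rigged configurations}

\subsection{Kirillov--Reshetikhin crystals}

For $k\in[1,n-1]$ and $s\geq0$, the crystal $B^{k,s}$ is the set of semistandard
tableaux with $k$ rows of length $s$ and entries in $[1,n]$. Let $n_{ij}(T)$ be the
number of letters $j$ in row $i$ of $T$. It vanishes unless $i\leq j\leq i+n-k$. The
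\emph{highest} tableau has only letters $i$ in row $i$.

Let $\bT=T_1\otimes\cdots\otimes T_m\in B=B^{k_1,s_1}\otimes\cdots\otimes B^{k_m,s_m}$.
We use Kashiwara's convention, so our order of the factors is opposite to that of
\cite{KSS,DS}. List the rows of $T_1$ from top to bottom, then those of $T_2$, and
so on, as $r_1,\dots,r_N$. Fix $a\in[1,n-1]$, let $\#_j(r)$ be the number of letters
$j$ in $r$, and put
\begin{equation}\label{eq:eta}
\omega_h=\#_a(r_h)-\#_{a+1}(r_h),\qquad
\eta_h=\#_{a+1}(r_h)-\sum_{h'<h}\omega_{h'} .
\end{equation}
Then $\vep_a(\bT)=\max_h\eta_h$ and $\varphi_a(\bT)=\vep_a(\bT)+\sum_h\omega_h\geq0$.
If $\vep_a(\bT)>0$, let $h_0$ be the first index attaining the maximum. The
Kashiwara operator $\tilde e_a$ changes one letter $a+1$ of $r_{h_0}$ into $a$. If
$\vep_a(\bT)=0$ for all $a$, then $T_1$ is highest.

\subsection{Rigged configurations}

A \emph{string} is a pair $(\ell,J)$ of a length $\ell\in\bbZ_{>0}$ and a rigging
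$J\in\bbZ$. By a \emph{rigged configuration} for $B$ we mean a finite multiset of
strings for each color $a\in[1,n-1]$. We need not impose any inequality. The
lengths of color $a$ form a partition $\nu^{(a)}$, and
$\nu^{(0)}=\nu^{(n)}=\emptyset$. The \emph{vacancy numbers} are
\begin{equation}\label{eq:vac}
p^{(a)}_\ell=\sum_{j:\,k_j=a}\min(\ell,s_j)+N^{(a-1)}_\ell-2N^{(a)}_\ell+N^{(a+1)}_\ell,
\qquad N^{(a)}_\ell=\sum_i\min(\ell,\nu^{(a)}_i).
\end{equation}
The \emph{corigging} of a string $(\ell,J)$ of color $a$ is $p^{(a)}_\ell-J$.

\begin{defn}[\cite{Sch}]\label{def:ea}
Suppose that the smallest rigging of color $a$ is $-\vep<0$, and let $\ell_0$ be the
least length of a string of color $a$ with this rigging. The operator $e_a$
replaces one string $(\ell_0,-\vep)$ of color $a$ by $(\ell_0-1,1-\vep)$, which is
discarded if $\ell_0=1$. All other strings, of every color, keep their lengths and
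coriggings.
\end{defn}

The bijection $\Phi$ ignores factors with $s_j=0$ and sends the empty tensor
product to the empty configuration. We use only two further properties.

\begin{thm}[\cite{KSS,DS,Sch,Sa2}]\label{thm:known}
\begin{itemize}
\item[(i)] If $T_1$ is highest, then $\Phi(\bT)$ and
$\Phi(T_2\otimes\cdots\otimes T_m)$ have the same lengths and coriggings.
\item[(ii)] If $\vep_a(\bT)>0$, then the smallest rigging of color $a$ in $\Phi(\bT)$
is $-\vep_a(\bT)$, and $\Phi(\tilde e_a\bT)=e_a\Phi(\bT)$.
\end{itemize}
\end{thm}

Part (i) is contained in the definition of $\Phi$. The algorithm inserts
$T_1,T_2,\dots$ in this order, its choices depend only on lengths and coriggings,
and a highest $T_1$ creates no string. Part (ii) is the compatibility of $\Phi$
with the Kashiwara operators.

\begin{lem}\label{lem:inj}
For fixed $\vep>0$, the operator $e_a$ is injective on the rigged configurations
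whose smallest rigging of color $a$ is $-\vep$.
\end{lem}

\begin{proof}
The operator raises $p^{(a)}_\ell$ by $2$ for $\ell\geq\ell_0$. So the strings of
color $a$ and length $\geq\ell_0$ in the image have rigging at least $2-\vep$. Hence
$\ell_0-1$ is the greatest length of a string of color $a$ with rigging $1-\vep$ in
the image, or $0$ if there is none. Knowing $\ell_0$, we can undo $e_a$.
\end{proof}

\section{Factorization theorem}

\subsection{Lax matrices}

Fix $k\in[1,n-1]$ and $t\in\bbK_{>0}$, and put $z_0=(-1)^{n-k-1}t$. Take
$X_{ij}\in\bbK_{>0}$ for $1\leq i\leq k$ and $i\leq j\leq i+n-k$, with
$\prod_jX_{ij}=t$ for each $i$. Define constant matrices $W_i$ by
\[
W_iv_j=\begin{cases}
X_{ij}v_j+v_{j+1}&\text{if } i\leq j<i+n-k,\\
X_{ij}v_j&\text{if } j=i+n-k,\\
v_j&\text{for the other } j\in[1,n],
\end{cases}
\qquad\text{and put}\quad b=W_k\cdots W_1 .
\]
For $j\leq k$, the vector $b^{-1}v_j=W_1^{-1}\cdots W_j^{-1}v_j$ is supported on
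$[j,j+n-k]$, and its last coefficient is $(-1)^{n-k}/t$. So if $Z$ is the bottom
left $k\times k$ block of $b^{-1}$, then $-z_0Z$ is upper unitriangular. Let $C$ be
the $n\times n$ matrix whose top right $k\times k$ block is $(-z_0Z)^{-1}$ and whose
other entries vanish.

\begin{defn}
The \emph{Lax matrix} of $(X_{ij})$ is $L(z)=b+zC$. We denote by $\cL_k(t)$ the set
of these matrices. We say that $L$ \emph{lifts} $T\in B^{k,s}$ if
$\val X_{ij}=n_{ij}(T)$ for all $i,j$. In that case $\val t=s$. The \emph{standard
lift} is given by $X_{ij}=q^{n_{ij}(T)}$.
\end{defn}

For $k=1$ we have $Lv_j=X_{1j}v_j+v_{j+1}$ for $j\in[1,n]$. In general, $L$ is
\emph{banded}: $\widehat L_{ij}=0$ unless $0\leq i-j\leq k$, and
$\widehat L_{j+k,j}=1$.

We call a subspace of $\bbK^n$ \emph{positive} if its Pl\"ucker coordinates $P_J$
can all be taken positive. Let $g^\dagger$ be the transpose of $g$ in the
antidiagonal.

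\begin{lem}\label{lem:lax}
\begin{itemize}
\item[(i)] We have
$L(z)=\left(\begin{smallmatrix}(1-z/z_0)1_k&*\\0&1_{n-k}\end{smallmatrix}\right)b$.
So $L(z_0)$ has rank $n-k$. No other matrix $C$ supported on the top right
$k\times k$ block gives this rank.
\item[(ii)] Let $\Pi(L)$ be the row space of $L(z_0)$. Then $\Pi$ is a bijection from
$\cL_k(t)$ to the set of positive subspaces of dimension $n-k$. Each $X_{ij}$ is a
Laurent monomial in $t$ and the ratios of Pl\"ucker coordinates of $\Pi(L)$.
\item[(iii)] A banded matrix whose row space at $z=z_0$ is positive of dimension
$n-k$ lies in $\cL_k(t)$.
\item[(iv)] The set $\cL_k(t)$ is stable under $\dagger$ and under conjugation by
$\sigma$. Conjugation permutes the Pl\"ucker coordinates up to powers of $t$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The top left block of $Cb^{-1}$ is $(-z_0Z)^{-1}Z=-1/z_0$, and its last $n-k$
rows vanish. This gives the formula. The last $n-k$ rows of $b$ are unitriangular on
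the first $n-k$ columns, so a vector in their span is determined by its first $n-k$
coordinates. This gives uniqueness.

(ii) The space $\Pi(L)$ is spanned by the last $n-k$ rows of $b$. Its coordinate
$P_J=\Delta_{[k+1,n],J}(b)$ is a sum over non-intersecting paths through
$W_1,\dots,W_k$. For $J=[1,p]\cup[p+r+1,n-k+r]$ there is a single family of paths,
of weight $\prod_{i\leq r}\prod_{j>p+r}X_{ij}$. These equations can be solved
monomially for the $X_{ij}$ with $j>i$, and $X_{ii}$ is then determined by $t$. The
network is that of the rectangular Le-diagram, which parametrizes all positive
subspaces \cite{Po}; see also \cite{Fr1}.

(iii) At $z=z_0$, each row of a banded matrix is supported on a cyclic interval of
length $k+1$, and its first entry there is prescribed. A subspace of dimension $n-k$
with non-zero Pl\"ucker coordinates contains exactly one such vector. So the matrix
is determined by its row space, and (ii) applies.

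(iv) The matrix $b^\dagger$ has the same form as $b$, with parameters
$X_{k+1-i,\,n+1-j}$. Hence $L^\dagger\in\cL_k(t)$ by the uniqueness in (i). The matrix
$\sigma^{-1}L\sigma$ is banded. Its row space is obtained by moving the first column
to the end and multiplying it by $z_0$. This multiplies the affected Pl\"ucker
coordinates by $(-1)^{n-k-1}z_0=t$, so (iii) applies.
\end{proof}

\subsection{Kashiwara operators}

\begin{lem}\label{lem:crystal}
Let $L_j\in\cL_{k_j}(t_j)$ lift $T_j$ for $j\in[1,m]$. Suppose that
$\vep=\vep_a(\bT)>0$, and put $u=q^{\vep-1}$.
\begin{itemize}
\item[(i)] We have $L_m\cdots L_1\,x_a(u)=x_a(u')\,L'_m\cdots L'_1$, where
$u'\in\cO_{>0}$ and the $L'_j\in\cL_{k_j}(t_j)$ lift the factors of $\tilde e_a\bT$.
\item[(ii)] If $y\in\cY_0$ and $A$ is the value of $yL_m\cdots L_1$ at $z=0$, then
$\val(A_{a+1,a}/A_{a+1,a+1})=-\vep$.
\end{itemize}
\end{lem}

\begin{proof}
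(i) Write the constant term of $L_m\cdots L_1$ as $W^{(N)}\cdots W^{(1)}$, where
$W^{(h)}$ belongs to the row $r_h$. Let
$\left(\begin{smallmatrix}\alpha_h&0\\ \beta_h&\gamma_h\end{smallmatrix}\right)$ be the
block of $W^{(h)}$ in rows and columns $a,a+1$. Then $\val\alpha_h=\#_a(r_h)$,
$\val\gamma_h=\#_{a+1}(r_h)$ and $\beta_h\in\{0,1\}$. Both letters $a$ and $a+1$ can
occur in the row $r_{h_0}$, so $\beta_{h_0}=1$.

Put $u_1=u$, $c_h=1+u_h\beta_h/\gamma_h$ and $u_{h+1}=u_h\alpha_h/(\gamma_hc_h)$.
Direct multiplication gives
\[
W^{(h)}x_a(u_h)=x_a(u_{h+1})W'^{(h)},
\]
where $W'^{(h)}$ has $\alpha_h/c_h$ and $\gamma_hc_h$ in place of $\alpha_h$ and
$\gamma_h$. By \eqref{eq:eta},
\[
\val(u_h/\gamma_h)=\vep-1-\eta_h-\sum_{h'<h}\val c_{h'} .
\]
By induction on $h$, we get $\val c_{h_0}=-1$ and $\val c_h=0$ for $h\neq h_0$. So
the new parameters lift $\tilde e_a\bT$, and $\val u_{N+1}=\varphi_a(\bT)\geq0$.

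Multiplication by $x_a(\cdot)$ on either side preserves the rank at $z_0$ and the
set of matrices supported on the top right $k\times k$ block. By
Lemma~\ref{lem:lax}(i), the identity for the constant term of each $L_j$ therefore
holds for $L_j$ itself.

(ii) The ratio equals
\[
\sum_h\frac{\beta_h}{\gamma_h}\prod_{h'<h}\frac{\alpha_{h'}}{\gamma_{h'}}
+\frac{y(0)_{a+1,a}}{y(0)_{a+1,a+1}}\prod_h\frac{\alpha_h}{\gamma_h}.
\]
All terms are non-negative. The $h$-th term has valuation at least $-\eta_h$, with
equality for $h=h_0$. The last term has valuation at least
$\varphi_a(\bT)-\vep\geq-\vep$.
\end{proof}

\subsection{Factorization theorem}

\begin{lem}\label{lem:vac}
Let $L\in\cL_k(t)$ lift a tableau $T$.
\begin{itemize}
\item[(i)] If $T$ is highest, then $L=y\Lambda$ with $y\in\cY_0$ and
$\Lambda=\left(\begin{smallmatrix}t(1-z/z_0)1_k&0\\ *&1_{n-k}\end{smallmatrix}\right)$.
\item[(ii)] For any $T$, the entries of $L$ lie in $\cO[z]$.
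\end{itemize}
\end{lem}

\begin{proof}
(i) Replace each $X_{ii}$ by $X_{ii}/t$. This gives $L^0=b^0+zC^0\in\cL_k(1)$, all of
whose parameters are units. We have $b=\mathrm{diag}(t1_k,1_{n-k})\,b^0$, and hence
$C=C^0$. In particular, $L$ and $L^0$ have the same last $n-k$ columns.

The Pl\"ucker coordinates of $\Pi(L^0)$ are positive units. By
Lemma~\ref{lem:lax}(ii) and (iv), the parameters of $\sigma^{-k}L^0\sigma^k$ are
positive units too. So its constant term $b'$ lies in $\cY_0$. Put
$y=\sigma^kb'\sigma^{-k}\in\cY_0$. The matrix $\widehat y$ consists of the diagonal
blocks of $\widehat{L^0}$ on the intervals $[k+1,k+n]+n\bbZ$. With respect to the
decomposition $[1,k]\cup[k+1,n]$, we therefore have
\[
y=\begin{pmatrix}A&zC_2\\0&D\end{pmatrix},\qquad
L=\begin{pmatrix}tA+zC_1&zC_2\\E&D\end{pmatrix}
\]
with constant matrices $A,C_1,C_2,D,E$. So the last $n-k$ columns of $y^{-1}L$ are
those of the identity matrix, and its top left block is $t+zA^{-1}(C_1-C_2D^{-1}E)$.
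This block vanishes at $z_0$, because $L(z_0)$ has rank $n-k$. Hence it equals
$t(1-z/z_0)$.

(ii) If $T$ is highest, then $b$ and $C=C^0$ have entries in $\cO$, since
$b^0\in GL_n(\cO)$. Otherwise, Lemma~\ref{lem:crystal}(i) gives
$L=x_a(u')L'x_a(-u)$, where $u,u'\in\cO$ and $L'$ lifts $\tilde e_aT$. We conclude by
induction on the sum of the entries of $T$.
\end{proof}

\begin{thm}\label{thm:fact}
Let $L\in\cL_k(t)$ and $y\in\cY$.
\begin{itemize}
\item[(i)] We can write $Ly=y'L'$ and $yL=L''y''$ with $L',L''\in\cL_k(t)$ and
$y',y''\in\cY$.
\item[(ii)] If $L$ lifts $T$ and $y\in\cY_0$, we can arrange that $L'$ lifts $T$ and
$y'\in\cY_0$.
\end{itemize}
\end{thm}

\begin{proof}
The second identity in (i) follows from the first by applying $\dagger$, which
preserves $\cY$. We may assume that $y$ is a generator. By Lemma~\ref{lem:lax}(ii),
$L'$ lifts $T$ as soon as the Pl\"ucker coordinates of $\Pi(L')$ are unit multiples
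of those of $\Pi(L)$. If $y$ is diagonal, we take $y'=\sigma^ky\sigma^{-k}$, and
everything follows from Lemma~\ref{lem:lax}(iii).

Let $y=y_j(c)$. Put $\chi=\widehat L_{j+k,j+1}$ and $c'=c/(1+c\chi)$. Let $h$ be the
diagonal matrix with entries $1+c\chi$ and $(1+c\chi)^{-1}$ at the positions $j+k$
and $j+k+1$ modulo $n$, and $1$ elsewhere. The matrix $\widehat{Ly}$ has the entry
$1+c\chi$ at $(j+k,j)$ and the entry $c$ at $(j+k+1,j)$. It follows that
\[
L'=h^{-1}y_{j+k}(-c')\,L\,y_j(c)
\]
is banded. Its row space at $z_0$ is $\Pi(L)y_j(c)$.

To examine this space, conjugate by a power of $\sigma$ so that $j=n-k$. For
$J\ni j$ with $j+1\notin J$, put $J^+=(J\setminus\{j\})\cup\{j+1\}$. Then $P_J$ changes
to $P_J+cP_{J^+}$, and the other coordinates do not change. So the new space is
positive, and $L'\in\cL_k(t)$ by Lemma~\ref{lem:lax}(iii).

We claim that
\begin{equation}\label{eq:ratio}
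0<P_{J^+}/P_J\leq\chi .
\end{equation}
For $J=[1,j]$ the ratio equals $\chi$, as one sees from the last $n-k$ rows of $b$.
If $j,j+1,p,p'$ are in cyclic order and $K$ is disjoint from them, then
\[
P_{K\cup\{j,p\}}P_{K\cup\{j+1,p'\}}
=P_{K\cup\{j,j+1\}}P_{K\cup\{p,p'\}}+P_{K\cup\{j,p'\}}P_{K\cup\{j+1,p\}} .
\]
So the ratio increases when an element $p$ of $J$ is replaced by $p'$. It is
therefore largest for $J=[1,j]$, which proves \eqref{eq:ratio}.

In case (ii) we have $c\in\cO$, and $\chi\in\cO$ by Lemma~\ref{lem:vac}(ii). So
$1+c\chi$ is a unit and $y'=y_{j+k}(c')h\in\cY_0$. By \eqref{eq:ratio}, every
Pl\"ucker coordinate is multiplied by a unit.
\end{proof}

\section{Valuations and Hankel matrices}

Let $\ell\in\bbZ_{\geq0}$. For $F=\sum_jF_j\zeta^j\in\bbK[\zeta]$ put
$\val_\ell F=\min_j(\val F_j+j\ell)$. This is a valuation, and we extend it to
$\bbK(\zeta)$. If $F$ has non-negative coefficients, then $\val_\ell F=\val F(w)$ for
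every $w>0$ of valuation $\ell$.

The \emph{Smith exponents} of a matrix over $\bbK$ are the valuations of the
non-zero entries of its Smith normal form over $\cO$. The sum of the $r$ smallest of
them is the least valuation of an $r\times r$ minor.

\begin{defn}
For $f\in\bbK(\zeta)$ and $i\geq0$, let $h_i\in\bbK$ be the sum of the residues of
$\xi^if(q^\ell\xi)\,d\xi$ at its poles of valuation $0$. We denote by $\Sm_\ell(f)$
the multiset of Smith exponents of the Hankel matrix $(h_{i+j})_{0\leq i,j<M}$, where
$M$ is at least the degree of a denominator of $f$.
\end{defn}

Let $f=F/G$. By Hensel's lemma, $q^{-\val_\ell G}G(q^\ell\xi)=G_1G_2$ in $\cO[\xi]$,
where $G_1$ is monic and its roots are exactly the roots of valuation $0$. Put
$\cA_\ell(G)=\cO[\xi]/(G_1)$. It is a free $\cO$-module, and its rank is the number
of roots of $G$ of valuation $\ell$.

\begin{lem}\label{lem:hankel}
\begin{itemize}
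\item[(i)] $\Sm_\ell(f)$ is the multiset of Smith exponents of multiplication by
$q^{-\val_\ell G}F(q^\ell\xi)$, computed in a basis of $\cA_\ell(G)$. In particular,
it does not depend on $M$.
\item[(ii)] Every element of $\Sm_\ell(f)$ is at least $\val_\ell f$. Adding a
constant to $f$ does not change $\Sm_\ell(f)$.
\item[(iii)] If $\val_\ell(f-f')\geq e$, then $\Sm_\ell(f)$ and $\Sm_\ell(f')$ have the
same elements below $e$, with multiplicities.
\end{itemize}
\end{lem}

\begin{proof}
The reduction of $G_2$ modulo $q$ is a non-zero monomial, and $G_1(0)$ is a unit. So
$G_2$ is invertible in $\cA_\ell(G)$. The pairing
$(\phi,\psi)=\sum\mathrm{Res}\,(\phi\psi/G_1)\,d\xi$ is unimodular on $\cA_\ell(G)$,
and
\[
h_{i+j}=\bigl(\xi^i,\ q^{-\val_\ell G}F(q^\ell\xi)\,G_2^{-1}\xi^j\bigr).
\]
The powers $\xi^i$ with $i<M$ span $\cA_\ell(G)$, which proves (i). Part (ii) follows
from (i) and the definition. The Hankel matrix is linear in $f$. So in (iii) the two
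Hankel matrices are congruent modulo $q^e$, by (ii), and they have the same Smith
exponents below $e$.
\end{proof}

\section{Generalized minors and rigged configurations}

Let $\bT=T_1\otimes\cdots\otimes T_m\in B$. We append empty rows, that is, factors
$B^{1,0}$, so that
\begin{equation}\label{eq:pad}
k_1+\cdots+k_m\equiv0\pmod n .
\end{equation}
This does not change $\Phi(\bT)$. Choose any lifts $L_j\in\cL_{k_j}(t_j)$ of the $T_j$,
for instance the standard ones, and put
\[
g=L_m\cdots L_1,\qquad \delta_j=t_j+(-1)^{n-k_j}z=t_j-\zeta_{k_j}.
\]
The matrix $L_j$ has corank $k_j$ at the root of $\delta_j$. So its minors of size
$n-a$ are divisible by $\delta_j^{(k_j-a)_+}$.

\begin{defn}\label{def:Q}
With $D_a=\prod_j\delta_j^{(k_j-a)_+}$, we put
\[
Q_a=\frac{\Delta_{I_a,I_a}(g)}{D_a},\quad
R_a=\frac{\Delta_{I_a,I'_a}(g)}{D_a},\quad
R^\vee_a=\frac{\Delta_{I'_a,I_a}(g)}{D_a},\quad
Q^\vee_a=\frac{\Delta_{I'_a,I'_a}(g)}{D_a}.
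\]
We regard these as polynomials in $\zeta=\zeta_a$. The first formula also defines
$Q_0$ and $Q_n$, which are constant.
\end{defn}

By Lemma~\ref{lem:vac}(ii), all the coefficients lie in $\cO$. We can now state the
main result.

\begin{thm}\label{thm1}
For each $a\in[1,n-1]$, the following hold.
\begin{itemize}
\item[(i)] We have $Q_a=\prod_i(\zeta+w_i)$, where the $w_i$ are distinct positive
elements of the real closure of $\bbK$. The non-zero numbers among the $\val w_i$
are the parts of the partition $\nu^{(a)}$ of $\Phi(\bT)$. Equivalently, the
coefficient of $\zeta^j$ in $Q_a$ has valuation
$\nu^{(a)}_{j+1}+\nu^{(a)}_{j+2}+\cdots$ for $0\leq j\leq\deg Q_a$.
\item[(ii)] For each $\ell\geq1$, the riggings of the strings of color $a$ and length
$\ell$ in $\Phi(\bT)$ form the multiset $\Sm_\ell(R_a/Q_a)$. Their coriggings form
the multiset $\Sm_\ell(R^\vee_a/Q_a)$.
\end{itemize}
\end{thm}

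If $\ell=\val w_i$ occurs only once in $\nu^{(a)}$, then (ii) says that its rigging is
$\val R_a(-w_i)-N^{(a)}_\ell$.

The \emph{cocharge} of a rigged configuration is
\[
cc=\sum_a\sum_{i,j}\Bigl(\min(\nu^{(a)}_i,\nu^{(a)}_j)-\min(\nu^{(a)}_i,\nu^{(a+1)}_j)\Bigr)
+(\text{the sum of all riggings}).
\]
It corresponds under $\Phi$ to the energy function \cite{KSS,DS}. For one-row
crystals, a closed formula for the energy was given in \cite{LP2}. The next formula
holds for all rectangles. We write $\mathrm{Res}(Q_a,F)$ for the product of the
values of $F$ at the roots of $Q_a$.

\begin{cor}\label{cor:cc}
The cocharge of $\Phi(\bT)$ is the valuation of
$\displaystyle\prod_{a=1}^{n-1}\frac{\mathrm{Res}(Q_a,R_a)}{\mathrm{Res}(Q_a,Q_{a+1})}$.
\end{cor}

\begin{ex}
Let $n=3$. Let $T_1\in B^{2,1}$ be the column with entries $2,3$, and let
$T_2\in B^{1,2}$ be the row with entries $1,3$. The standard lifts give
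\[
g=\begin{pmatrix}q&0&z\\1&1&0\\0&1&q\end{pmatrix}
\begin{pmatrix}1&z&z\\1&q&z\\1&q&q\end{pmatrix}
=\begin{pmatrix}q+z&2qz&2qz\\2&q+z&2z\\1+q&q+q^2&q^2+z\end{pmatrix}.
\]
Here $D_1=q-z$ and $D_2=1$. We find
\[
Q_1=\zeta_1+q^2,\quad R_1=2q,\qquad Q_2=\zeta_2+q^2,\quad R_2=q+q^2 .
\]
So $\nu^{(1)}=\nu^{(2)}=(2)$, and both riggings equal $1-2=-1$.
\end{ex}

\section{The explicit formula of $Q_a$ for one-row crystals}\label{sec:rows}

In this section all $k_j$ equal $1$, and we do not assume \eqref{eq:pad}. Let
$n_{\theta,j}$ be the number of letters $j$ in $T_\theta$, where $j$ is read modulo
$n$.

\subsection{Cylindric loop Schur functions}

Fix $a\in[1,n-1]$ and put $d=n-a$. For $j\geq0$ and $i\in[1,d]$, set
\[
\mu_i=\mu_i(j)=j+a\Bigl\lfloor\frac{i+j-1}{d}\Bigr\rfloor,
\qquad\text{so that}\quad \mu_1\leq\cdots\leq\mu_d\leq\mu_1+a .
\]
Let $\lambda(a,j)=\lambda_m(a,j)$ be the Young diagram whose $i$-th column has length
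$(m-\mu_i)_+$. Thus $\lambda(a,0)$ is the rectangle with $m$ rows and $d$ columns. Each
following diagram is obtained by removing a ribbon of $n$ boxes which starts in the
bottom row, or as much of this ribbon as is left.

A \emph{cylindric tableau} is a semistandard filling $F$ of $\lambda(a,j)$ with
entries in $[1,m]$, such that $F(r,d)\leq F(r+a,1)$ whenever $(r+a,1)$ is a box. Here
$(r,i)$ is the box in row $r$ and column $i$. The cylindric loop Schur function and
its tropicalization are
\[
s_{\lambda(a,j)}=\sum_F\prod_{(r,i)}X_{F(r,i),\,a+i+F(r,i)-r},\qquad
\trop s_{\lambda(a,j)}=\min_F\sum_{(r,i)}n_{F(r,i),\,a+i+F(r,i)-r}.
\]
Up to the labelling of the variables, the following is the conjecture of
\cite{LPS}.

\begin{thm}\label{thm:LPS}
For every $\bT\in B^{1,s_1}\otimes\cdots\otimes B^{1,s_m}$, every $a\in[1,n-1]$ and
every $j\geq1$, we have
$\nu^{(a)}_j=\trop s_{\lambda(a,j-1)}-\trop s_{\lambda(a,j)}$.
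\end{thm}

\subsection{Paths and the monomials in $Q_a$}

Append empty rows until the number of factors is a multiple $m'$ of $n$, and take the
standard lifts. Then $L_\theta v_j=X_{\theta,j}v_j+v_{j+1}$ with
$X_{\theta,j}=q^{n_{\theta,j}}$, and $D_a=1$. The next expansion is the cylindric form
\cite{LP1} of the path expansion in \cite{KaN}.

\begin{prop}\label{prop:paths}
We have $Q_a=\sum_{j=0}^{dm'/n}s_{\lambda_{m'}(a,j)}\,\zeta^j$.
\end{prop}

\begin{proof}
Apply $L_1,\dots,L_{m'}$ in turn to $v_{a+1}\wedge\cdots\wedge v_n$. The surviving
terms correspond to families of paths $\pi_1,\dots,\pi_d:[0,m']\to\bbZ$ with
$\pi_i(0)=a+i$ and
\begin{equation}\label{eq:nonint}
\pi_1(\theta)<\cdots<\pi_d(\theta)<\pi_1(\theta)+n\qquad(0\leq\theta\leq m').
\end{equation}
At time $\theta$, a path at position $p$ either stays, with weight $X_{\theta,p}$, or
moves to $p+1$, with weight $1$. Each move out of $n\bbZ$ also contributes a factor
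$\zeta$.

A family contributes to the coefficient of $\zeta^j$ in $Q_a$ exactly when each
endpoint is $j$ places further on in the ordered set $I_a+n\bbZ$ than the starting
point. This means that $\pi_i$ makes $\mu_i(j)$ moves, which requires $j\leq dm'/n$.

Write in column $i$ the times at which $\pi_i$ stays. If the $r$-th stay occurs at
time $\theta$, then it occurs at position $a+i+\theta-r$. If $c_i(\theta)$ counts the
stays of $\pi_i$ up to time $\theta$, then \eqref{eq:nonint} reads
$c_1\geq\cdots\geq c_d\geq c_1-a$. This is the condition for a cylindric tableau.
\end{proof}

\subsection{The proof of Theorem \ref{thm:LPS}}

Let $0\leq j\leq dm'/n$. In a cylindric tableau of shape $\lambda_{m'}(a,j)$ or
$\lambda_m(a,j)$, the strictness of the columns gives $F(r,i)\leq r+\mu_i$.

So a tableau of the first shape restricts to a tableau of the second shape with
entries at most $m$. Restriction does not increase the sum of the $n_{\theta,p}$.

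Conversely, extend a tableau of the second shape by putting $F(r,i)=r+\mu_i$ in the
new boxes. The result is a cylindric tableau, because
$\mu_1\leq\cdots\leq\mu_d\leq\mu_1+a$. The new entries exceed $m$, so they contribute
$0$ to the sum.

Hence $\val s_{\lambda_{m'}(a,j)}=\trop s_{\lambda_m(a,j)}$. By
Proposition~\ref{prop:paths} and Theorem~\ref{thm1}(i),
\[
\trop s_{\lambda_m(a,j)}=\nu^{(a)}_{j+1}+\nu^{(a)}_{j+2}+\cdots .
\]
For $j>dm'/n$, both sides are $0$. Taking differences proves the theorem. \qed

\section{The proof of Theorem \ref{thm1}}

For the induction we drop \eqref{eq:pad} and allow a wider class of matrices. Let
\begin{equation}\label{eq:adm}
g=y\,L_m\cdots L_1\qquad(y\in\cY_0,\ L_j\text{ a lift of }T_j),
\end{equation}
and define $Q_a,R_a,R_a^\vee,Q_a^\vee\in\cO[\zeta_a]$ as in Definition~\ref{def:Q}. Then
$Q_n=1$, and $Q_0=\det y$ is a positive unit. We call $g$ \emph{admissible} for $\bT$
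if $\val_0Q_a=0$ for all $a$.

Suppose that $y=1$ and that $K=\sum_jk_j$ is divisible by $n$. Since the $L_j$ are
banded, $z^{-K/n}g$ tends to an upper unitriangular matrix as $z\to\infty$. So $Q_a$
has leading coefficient $\pm1$, and the matrix in Theorem~\ref{thm1} is admissible.

The Desnanot--Jacobi identity gives
\begin{equation}\label{eq:DJ}
Q_aQ_a^\vee-R_aR_a^\vee=F_a,\qquad F_a:=Q_{a-1}Q_{a+1}\prod_{j:\,k_j=a}\delta_j .
\end{equation}

\subsection{The zeros of $Q_a$}

We use the following result of \cite{ASW}. If a real power series with positive
constant term has a totally non-negative Toeplitz matrix, then it extends to a
meromorphic function on $\mathbb C$ whose zeros are all real and negative.

\begin{lem}\label{lem:stieltjes}
Let $y\in\cY$, $Q=\Delta_{I_a,I_a}(y)$ and $R=\Delta_{I_a,I'_a}(y)$. As a polynomial in
$\zeta=\zeta_a$, $Q$ has only negative roots. Moreover,
\begin{equation}\label{eq:pf}
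\frac RQ=\alpha+\sum_i\frac{\rho_i}{1+\zeta/w_i}
\end{equation}
with $\alpha\geq0$ and $\rho_i,w_i>0$ in the real closure of $\bbK$.
\end{lem}

\begin{proof}
For a fixed word in the generators, this is a first-order statement about real
closed fields. So we may assume that the parameters are real numbers. We use
descending induction on $a$. Put $Q^+=\Delta_{I_{a+1},I_{a+1}}(y)$. It equals $1$ if
$a=n-1$. Otherwise, by induction, its roots are positive in the variable
$\zeta=-\zeta_{a+1}$.

The matrix $\widehat y$ is lower triangular with positive diagonal, and it is totally
non-negative. Put $E=\{a,a+1\}+n\bbZ$ and $K=I_{a+1}+n\bbZ$. Consider the Schur
complement
\[
\Sigma=\widehat y_{EE}-\widehat y_{EK}\,(\widehat y_{KK})^{-1}\,\widehat y_{KE}.
\]
All sums here are finite, by triangularity. Let $I,J\subset E$ be finite sets of the
same size, and let $K'$ be the intersection of $K$ with an interval containing them.
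Then
\[
\det\widehat y_{I\cup K',\,J\cup K'}=\pm\det\Sigma_{I,J}\,\det\widehat y_{K',K'} .
\]
The sign is the product, over the elements $i$ of $I$ and of $J$, of the factors
$(-1)^{|K'\cap(-\infty,i)|}$. Each period contains $n-a-1$ elements of $K$. So $\Sigma$
becomes totally non-negative after the change of signs which corresponds to
replacing $z$ by $\zeta$.

The $2\times2$ matrix corresponding to $\Sigma$ has bottom row $(R/Q^+,Q/Q^+)$. Keep
the rows and columns of $\Sigma$ congruent to $a+1$, after adding to each such column
$u\geq0$ times its left neighbour in $E$. The result is a totally non-negative
Toeplitz matrix, with symbol $(Q+uR)/Q^+$. Using the right neighbour instead, we
obtain $(Q+u\zeta R)/Q^+$. So each root of $Q+uR$ or $Q+u\zeta R$ is either negative
or a root of $Q^+$. The second case cannot occur, by \eqref{eq:pos} and $Q(0)>0$.
Taking $u=0$ proves the first assertion.

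We may assume that $f=R/Q$ is non-zero. On $\mathbb C\setminus(-\infty,0]$, the
functions $f$ and $\zeta f$ are holomorphic and take no negative real values. By the
open mapping theorem, they do not vanish there. Hence $|\arg f|<\pi$ and
$|\arg\zeta+\arg f|<\pi$, for the branch which is $0$ on the positive axis. In the
upper half-plane, $\arg f$ is therefore a bounded harmonic function with boundary
values in $[-\pi,0]$. So $\mathrm{Im}\,f\leq0$ there.

A real rational function with this property has the form
$\alpha-\beta\zeta+\sum_ir_i/(\zeta+w_i)$ with $\beta\geq0$ and $r_i>0$. Since $f>0$ on
the positive axis, we get $\beta=0$ and $\alpha\geq0$.
\end{proof}

\begin{prop}\label{prop:roots}
For $g$ as in \eqref{eq:adm}, the polynomials $Q_a$ and $R_a$ have non-negative
coefficients, and $F_a$ has non-negative coefficients in $-\zeta_a$. The roots $-w_i$
of $Q_a$ are simple and negative, and $\val w_i\in\bbZ$. The function $R_a/Q_a$ has
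the form \eqref{eq:pf}, with one term for each root.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:fact}(i) and Lemma~\ref{lem:lax}(i), we can write
$yL_m=L''_my''=U_m\,y_1$. Here $y_1\in\cY$, and $U_m$ is upper triangular, with $k_m$
diagonal entries $\delta_m/t_m$ followed by entries $1$. Repeating this with
$y_1L_{m-1}$, and so on, we obtain $g=U_m\cdots U_1\,y_m$ with $y_m\in\cY$. The upper
triangular factors multiply the minors with rows $I_a$ by a positive constant times
$D_a$. So \eqref{eq:pos} and Lemma~\ref{lem:stieltjes} apply to $Q_a$ and $R_a$.

The statement on $F_a$ follows from $\zeta_{a\pm1}=-\zeta_a$ and
$\delta_j=t_j-\zeta_{k_j}$. Thus $F_a$ has no negative root. By \eqref{eq:DJ}, $R_a$
does not vanish at a root of $Q_a$. So every root is a pole of \eqref{eq:pf}, and it
is simple. Finally, the $r$-th elementary symmetric function of the $w_i$ lies in
$\bbK$, and its valuation is the sum of the $r$ smallest $\val w_i$. So these
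valuations are integers.
\end{proof}

\subsection{The rigged configuration of a matrix}

Let $g$ be admissible for $\bT$. Define a rigged configuration $\Psi(g)$ for $B$ by
taking one string $(\ell,J)$ of color $a$ for each $\ell\geq1$ and each
$J\in\Sm_\ell(R_a/Q_a)$. In this subsection and the next, $\nu^{(a)}$, $N^{(a)}_\ell$
and $p^{(a)}_\ell$ refer to $\Psi(g)$.

\begin{lem}\label{lem:corig}
The parts of $\nu^{(a)}$ are the positive numbers among the $\val w_i$. For
$\ell\geq0$ we have
\[
\val_\ell Q_a=N^{(a)}_\ell,\qquad \val_\ell F_a=p^{(a)}_\ell+2N^{(a)}_\ell,
\]
and $\Sm_\ell(R^\vee_a/Q_a)=\{p^{(a)}_\ell-J\mid J\in\Sm_\ell(R_a/Q_a)\}$ as multisets.
\end{lem}

\begin{proof}
Since $R_a$ and $Q_a$ are coprime, Lemma~\ref{lem:hankel}(i) shows that the size of
$\Sm_\ell(R_a/Q_a)$ is the number of $w_i$ of valuation $\ell$. This is the first
assertion. Together with $\val_0Q_a=0$, it gives the formula for $\val_\ell Q_a$. The
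formula for $\val_\ell F_a$ then follows from \eqref{eq:vac}.

The reduction of $q^{-\val_\ell F_a}F_a(q^\ell\xi)$ modulo $q$ is a non-zero polynomial
in $-\xi$ with non-negative coefficients. The reduction of the polynomial defining
$\cA_\ell(Q_a)$ has only negative roots. So the two are coprime, and
$q^{-\val_\ell F_a}F_a(q^\ell\xi)$ is a unit of $\cA_\ell(Q_a)$. By \eqref{eq:DJ}, the
product of $q^{-N^{(a)}_\ell}R_a(q^\ell\xi)$ and $q^{-N^{(a)}_\ell}R^\vee_a(q^\ell\xi)$ in
$\cA_\ell(Q_a)\otimes\bbK$ is $q^{p^{(a)}_\ell}$ times a unit of $\cA_\ell(Q_a)$. Now
apply Lemma~\ref{lem:hankel}(i).
\end{proof}

Thus $\Sm_\ell(R^\vee_a/Q_a)$ is the multiset of coriggings. In particular, the
lengths and coriggings of color $a$ depend only on the pair $(Q_a,R^\vee_a)$.

\subsection{The action of $\tilde e_a$}

\begin{prop}\label{prop:ea}
Let $g$ be admissible for $\bT$, and suppose that $\vep=\vep_a(\bT)>0$. Then the
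smallest rigging of color $a$ in $\Psi(g)$ is $-\vep$. Moreover, there is a matrix $g'$,
admissible for $\tilde e_a\bT$, such that $\Psi(g')=e_a\Psi(g)$.
\end{prop}

\begin{proof}
We omit the index $a$ where possible, and put $f=R/Q$.

\emph{Step 1: the smallest rigging.} The matrix $g(0)$ is lower triangular, so
$f(0)=g(0)_{a+1,a}/g(0)_{a+1,a+1}$. By Lemma~\ref{lem:crystal}(ii), $\val f(0)=-\vep$.
All terms of \eqref{eq:pf} are non-negative for $\zeta\geq0$. Hence
\begin{equation}\label{eq:valf}
\val_\ell f=\val f(q^\ell)
=\min\Bigl(\val\alpha,\ \min_i\bigl(\val\rho_i+(\val w_i-\ell)_+\bigr)\Bigr).
\end{equation}
We have $\val_0f\geq0$, because $R\in\cO[\zeta]$ and $\val_0Q=0$. So $\val\alpha\geq0$,
and $\val\rho_i\geq0$ whenever $\val w_i\leq0$.

For $\ell\geq1$, the entries of the Hankel matrix are
$h_r=(-1)^r\sum\rho_i(q^{-\ell}w_i)^{r+1}$, summed over the $i$ with $\val w_i=\ell$.
No cancellation occurs in these sums. So the smallest rigging of length $\ell$ is the
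least $\val\rho_i$ over these $i$. Since $f(0)=\alpha+\sum_i\rho_i$, the smallest
rigging of color $a$ is $-\vep$.

Let $\ell_0$ be as in Definition~\ref{def:ea}. Put $\theta_\ell=1$ for $\ell\geq\ell_0$
and $\theta_\ell=0$ for $0\leq\ell<\ell_0$. By \eqref{eq:valf},
\begin{equation}\label{eq:valf2}
\val_\ell f=-\vep\quad(\ell\geq\ell_0),\qquad
\val_\ell f\geq1-\vep\quad(0\leq\ell<\ell_0).
\end{equation}

\emph{Step 2: the lengths.} Put $u=q^{\vep-1}$. By Lemma~\ref{lem:crystal}(i) and
\eqref{eq:yx}, we have $g\,x_a(u)=x_a(u')\,g'$, where $g'$ has the form \eqref{eq:adm}
for $\tilde e_a\bT$, with the same $t_j$. We mark the data of $g'$ by primes. For the
colors $c\neq a$, the pair $(Q_c,R_c^\vee)$ is unchanged. For the color $a$,
\[
Q'=Q+uR,\qquad R'=R,\qquad R^{\vee\prime}=R^\vee+uQ^\vee-u'Q' .
\]
Since $Q$ and $R$ have non-negative coefficients, \eqref{eq:valf2} gives
\[
\val_\ell Q'-\val_\ell Q=\val_\ell(1+uf)=\min(0,\ \vep-1+\val_\ell f)=-\theta_\ell .
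\]
Taking $\ell=0$, we see that $g'$ is admissible. By Lemma~\ref{lem:corig}, the
partition $\nu'^{(a)}$ is obtained from $\nu^{(a)}$ by lowering one part $\ell_0$ by
$1$, and $p'_\ell=p_\ell+2\theta_\ell$. The strings of the other colors keep their
lengths and coriggings.

\emph{Step 3: the coriggings of color $a$.} Fix $\ell\geq1$ and put
$M_\ell=p_\ell+\vep-1+\theta_\ell$. By \eqref{eq:DJ},
\[
\frac{R^{\vee\prime}}{Q'}+u'-\frac{R^\vee}{Q}=\frac{uF}{QQ'} .
\]
By Lemma~\ref{lem:corig}, the right side has $\val_\ell$ equal to $M_\ell$. By
Lemma~\ref{lem:hankel}, the coriggings of length $\ell$ which are less than $M_\ell$
are the same for $g$ and $g'$.

We show that no corigging of length $\ell$ exceeds $M_\ell$. For $g$, the riggings are
at least $1-\vep-\theta_\ell$ by Step 1, which gives the bound. For $g'$, we use
\[
\frac{R'}{Q'}=\frac1u-\frac1{u(1+uf)} .
\]
By Lemma~\ref{lem:hankel}(ii), the riggings are at least $1-\vep+\theta_\ell$. So the
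coriggings are at most $p'_\ell-(1-\vep+\theta_\ell)=M_\ell$.

The two multisets of coriggings can therefore differ only in the multiplicity of
$M_\ell$. Their sizes are known from Step 2. So they agree, with two exceptions. At
length $\ell_0$, one corigging $p_{\ell_0}+\vep$ is lost, and it belongs to a string
with rigging $-\vep$. At length $\ell_0-1$, if this is positive, one corigging
$p'_{\ell_0-1}+\vep-1$ is gained, and it belongs to a string with rigging $1-\vep$.
This is exactly the operator $e_a$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1} and Corollary \ref{cor:cc}}

\begin{proof}[Proof of Theorem \ref{thm1}]
We show that $\Psi(g)=\Phi(\bT)$ for every $\bT$ and every $g$ admissible for $\bT$. We
use induction on $m$ and, for fixed $m$, on the sum of the entries of $\bT$.

If $m=0$, then $g\in\cY_0$ and $Q_a(0)$ is a unit. So $Q_a$ has no root of positive
valuation, and both sides are empty.

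Suppose that $\vep_a(\bT)>0$ for some $a$, and take $g'$ as in
Proposition~\ref{prop:ea}. By induction and Theorem~\ref{thm:known}(ii),
\[
e_a\Psi(g)=\Psi(g')=\Phi(\tilde e_a\bT)=e_a\Phi(\bT).
\]
Both $\Psi(g)$ and $\Phi(\bT)$ have smallest rigging $-\vep_a(\bT)$ in color $a$. So
they are equal by Lemma~\ref{lem:inj}.

Suppose that $m\geq1$ and $\vep_a(\bT)=0$ for all $a$. Then $T_1$ is highest, and
$L_1=y_1\Lambda$ as in Lemma~\ref{lem:vac}(i). Move $y_1$ to the left by
Theorem~\ref{thm:fact}(ii). We obtain $g=g'\Lambda$, where $g'$ has the form
\eqref{eq:adm} for $T_2\otimes\cdots\otimes T_m$. The lower triangular matrix $\Lambda$
multiplies $v_{a+1}\wedge\cdots\wedge v_n$ by $\delta_1^{(k_1-a)_+}$. Hence $g$ and $g'$
have the same $Q_a$ and $R_a^\vee$ for all $a$. So $g'$ is admissible, and $\Psi(g)$ and
$\Psi(g')$ have the same lengths and coriggings. By induction and
Theorem~\ref{thm:known}(i), $\Psi(g)=\Phi(\bT)$.

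In the setting of Theorem~\ref{thm1}, $Q_a$ has non-negative coefficients in $\cO$ and
leading coefficient $\pm1$. So it is monic, and $\val w_i\geq0$ for all $i$. The
theorem now follows from Proposition~\ref{prop:roots} and Lemma~\ref{lem:corig}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cc}]
The product of the $R_a(-w_i)$ with $\val w_i=\ell$ is the determinant of
multiplication by $R_a(q^\ell\xi)$ on $\cA_\ell(Q_a)$. By Lemma~\ref{lem:hankel}(i), its
valuation is the sum of $J+N^{(a)}_\ell$ over $J\in\Sm_\ell(R_a/Q_a)$. For $\ell=0$, both
$J$ and $-J$ are non-negative by Lemmas~\ref{lem:hankel}(ii) and \ref{lem:corig}, so
this sum is $0$. Hence
\[
\val\mathrm{Res}(Q_a,R_a)=\sum_{i,j}\min(\nu^{(a)}_i,\nu^{(a)}_j)
+(\text{the sum of the riggings of color }a).
\]
At a root of $Q_a$, the variable $\zeta_{a+1}$ takes the positive value $w_i$. So
$\val\mathrm{Res}(Q_a,Q_{a+1})=\sum_{i,j}\min(\nu^{(a)}_i,\nu^{(a+1)}_j)$.
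\end{proof}

\subsection{A counter example}

In \eqref{intro2} the riggings were the valuations of the individual coefficients
$\rho_i$. We finish by showing that this can fail when two parts are equal. So the
Smith normal form in Theorem~\ref{thm1} is needed.

\begin{ex}
Let $n=2$ and $\bT=2\otimes1\otimes1\otimes2$. The standard lifts give
\[
Q_1=(z+q)^2+4q^2z,\qquad R_1=2(1+q)(z+q).
\]
Here $w_\pm=q\pm2q^{3/2}+\cdots$, and both $\rho_+$ and $\rho_-$ have valuation $-1$.
However, $\Phi(\bT)$ consists of the strings $(1,-1)$ and $(1,0)$.

Theorem~\ref{thm1} gives the correct answer. We have
$\cA_1(Q_1)=\cO[\xi]/((\xi+1)^2+4q\xi)$, and $q^{-2}R_1(q\xi)$ is a unit multiple of
$q^{-1}(\xi+1)$. Multiplication by $\xi+1$ has cokernel $\cO/(q)$, so its Smith
exponents are $0$ and $1$. Hence $\Sm_1(R_1/Q_1)=\{-1,0\}$.
\end{ex}

\end{document}
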